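# Hopf structures on ambiskew polynomial rings without an ansatz, and the classification of Hopf down-up algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known criteria for an ambiskew polynomial ring to be a Hopf algebra assume that the two adjoined variables are skew primitive. Over an affine commutative Hopf domain, we prove that this is automatic when the twisting automorphism has infinite order. For connected solvable groups, we prove that Hartwig's existence conditions are necessary for any extension, whatever the automorphism. Over k[H] and over Laurent polynomial rings, we decide exactly when the ring has any Hopf structure at all. In particular, a noetherian down-up algebra A(α,β,γ) is a Hopf algebra if and only if (α,β) = (2,−1). This answers a question of Kirkman and Musson.

## 1. Introduction

Let k be an algebraically closed field of characteristic 0. Let R be a k-algebra, σ ∈ Aut R, h ∈ R central and ξ ∈ k^×. The ambiskew polynomial ring A = A(R,σ,h,ξ) is generated over R by X and Y, with relations

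$$Xf=\sigma(f)X,\qquad Yf=\sigma^{-1}(f)Y\quad(f\in R),\qquad XY-\xi YX=h .$$

### Known results

Hartwig [Ha, Theorem 3.1] determined when a Hopf structure on an affine commutative R extends to A under the ansatz

$$\Delta X=X\otimes r_++l_+\otimes X,\qquad \Delta Y=Y\otimes r_-+l_-\otimes Y\qquad(r_\pm,l_\pm\in R).\tag{1}$$

Let R = O(G), with G a connected affine algebraic group. His conditions then say that (H1) below holds, that r_± and l_± are grouplike, and that

$$\Delta h=h\otimes r_+r_-+l_+l_-\otimes h,\qquad (l_+r_-)(z)=(l_-r_+)(z)=\xi .\tag{2}$$

So an extension of the form (1) exists if and only if:

- **(H1)** σ(f)(x) = f(xz) for a central element z ∈ G;
- **(H2)** Δh = h⊗r + l⊗h for grouplikes r, l with r(z)l(z) = ξ²;
- **(H3)** ξ = ψ(z) for some grouplike ψ.

For sufficiency, take (r_+, r_−, l_+, l_−) = (r, 1, ψ, lψ⁻¹).

Brown and Macauley [BM] extended Hartwig's theorem to noncommutative R. Bichon and García Iglesias [BG] extended it to generalized ambiskew rings. Both papers assume that the variables are skew primitive. For a single Ore extension, assumptions on the coproduct were relaxed or removed in [BOZZ, Hu]. Those results do not apply here, since R[X;σ] need not be a Hopf subalgebra of A.

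Kirkman and Musson [KM] studied arbitrary Hopf structures on the noetherian down-up algebras

$$A(\alpha,\beta,\gamma)=k\langle d,u\rangle/(d^2u-\alpha dud-\beta ud^2-\gamma d,\ \ du^2-\alpha udu-\beta u^2d-\gamma u),\qquad\beta\neq0 .$$

They showed that a Hopf structure forces α+β = 1. It also forces (α,β) = (2,−1) if γ = 0, and it forces −β not to be a root of unity of order at least 3 if γ ≠ 0. They asked whether A(0,1,1) ≅ U(osp(1|2)) is a Hopf algebra. Hartwig [Ha, §§4.4–4.5] leaves this question open and asks for such results for more general ambiskew rings.

### New results

In Theorems A and B, R = O(G) with G connected.

**Theorem A.** If σ has infinite order, then every Hopf structure on A extending that of R has the form (1). Hence the solutions of Hartwig's conditions give all such structures.

There is also a version in the setting of [BM]. Grade A by deg R = 0, deg X = 1 and deg Y = −1.

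**Theorem A′.** Let R be any Hopf algebra such that R⊗R⊗R is a domain. If a Hopf structure on A extends that of R and Δ preserves the grading, then X and Y become skew primitive after multiplication by units of R.

**Theorem B.** Suppose that σ has infinite order or that G is solvable. Then the Hopf structure of R extends to A, in any way whatsoever, if and only if (H1)–(H3) hold.

The next theorem does not even assume that R is a Hopf subalgebra.

**Theorem C.**

1. The algebra A(k[H],σ,h,ξ) admits a Hopf structure if and only if σ(H)−H ∈ k, ξ = 1, and either h = 0 or deg h = 1.
2. Let R = k[K_1^{±1},…,K_m^{±1}]. Then R is a Hopf subalgebra for every Hopf structure on A. Such a structure exists if and only if all of the following hold:
   - σ(K_i) = q_iK_i for some q_i ∈ k^×;
   - ξ lies in the group generated by the q_i;
   - h = 0, or h = aK^μ + bK^ν with ab ≠ 0, μ ≠ ν in ℤ^m, and q^{μ+ν} = ξ².

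Part 1 covers all noetherian generalized down-up algebras [CS], including Smith's algebras similar to U(sl_2).

**Corollary D.** A noetherian down-up algebra A(α,β,γ) admits a Hopf structure if and only if (α,β) = (2,−1). In particular, U(osp(1|2)) admits none.

Indeed, let q and ξ be the roots of x²−αx−β, and put H = du−ξud. Then A(α,β,γ) = A(k[H],σ,H,ξ) with σ(H) = qH+γ, and Theorem C applies.

**Scope.** Connectedness cannot be dropped in Theorems A and B. The smash coproduct U(sl_2)⊗k^{ℤ/2} for the Chevalley involution is an ambiskew Hopf extension of O(G_a⋊ℤ/2), and it violates (H1).

Theorem A fails for every finite order n. Take R = k[K^{±1}], σ(K) = qK with q of order n, h = 0, ξ = 1, and X, Y primitive. Then transport Δ along the automorphism X ↦ X+Y^{3n−1}.

When G is not solvable and σ has finite order n, I prove only that (H1) and ξⁿ = 1 are necessary.

## 2. Preliminaries

The ring A is an iterated Ore extension of R, with left R-basis X^iY^j. Let R be an affine commutative domain. Then A and A⊗A are noetherian domains, and their units lie in R and R⊗R respectively. Any antipode on A is bijective [Sk].

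The degree-zero part of A is the polynomial ring R[t], where t = YX. Extend σ by σ(t) = ξt+h. Then A is the generalized Weyl algebra determined by (R[t],σ,t). In particular Xf = σ(f)X and fY = Yσ(f) for f ∈ R[t], and

$$X^jY^j=\sigma(t)\cdots\sigma^j(t),\qquad \sigma^j(t)=\xi^jt+h_j,\qquad h_j=\sum_{i=0}^{j-1}\xi^{j-1-i}\sigma^i(h).$$

If h_j vanishes at a point x with maximal ideal 𝔪_x, then

$$M(x,j)=A/(AX+A\mathfrak m_x+AY^j)$$

has basis v, Yv, …, Y^{j−1}v. An element f ∈ R acts on Y^iv by the scalar σ^i(f)(x).

We use three standard facts.

**Characters.** In an affine Hopf algebra A, the commutator ideal is a Hopf ideal. The quotient A^{ab} is the reduced coordinate ring of the algebraic group Γ of characters of A. So Γ is nonempty, smooth and equidimensional. The winding automorphism τ_χ = (χ⊗id)Δ acts on Γ as translation by χ.

**Multiplicative matrices.** A Hopf algebra A is spanned by the entries of matrices u ∈ GL_m(A) satisfying Δu_{ij} = Σ_s u_{is}⊗u_{sj}. For these, τ_χ(u) = χ(u)u.

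**Rosenlicht's theorem.** For connected G, every unit of O(G) is a scalar multiple of a grouplike.

## 3. Two obstructions from positive characteristic

Finitely many identities in the algebras below hold over a finitely generated subring of k, in which we may invert finitely many nonzero elements. To *reduce modulo p* means to reduce modulo a maximal ideal of such a subring, and then extend scalars to the algebraic closure F of the finite residue field.

**Lemma 3.1.** Let R = k, or let R = k[H] with σ(H) = qH. If ξ ≠ 1 and h ∈ k^×, then A admits no Hopf structure.

*Proof.* Suppose it does. Tensoring with k[H] if necessary, assume R = k[H]. Then A^{ab} is k[X^{±1}] or k[X^{±1},H]. So Γ is not unipotent, and it contains a copy of G_m.

The winding action of this G_m defines a new ℤ-grading on A. There is a matrix u ∈ GL_m(A) whose i-th row is homogeneous of degree d_i, with the d_i not all zero. Reduce these data modulo p, keeping ξ ≠ 1.

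Now q^N = ξ^N = 1 for some N, so X^N, Y^N and H^N are central. Hence A is a finite module over its centre Z, and Z is affine.

The torus G_m² acts on A by (X,Y,H) ↦ (cX, c⁻¹Y, c′H). It has exactly one fixed point on Spec Z. Indeed, a fixed maximal ideal contains X^N, Y^N and H^N. A simple module killed by these elements is killed by the normal element H, and is generated by a vector killed by X. So it is the unique simple quotient of M(0,N), which is uniserial over F[Y].

We deduce that the winding action has a fixed point too, by a counting version of an argument in [BB]. For a large prime ℓ, the ℓ-torsion subgroups of the two tori have the same fixed points as the tori. Over a large finite field, the number of points of Spec Z is therefore 1 modulo ℓ. So the winding action fixes some maximal ideal 𝔪 of Z.

The algebra E = A/𝔪A is nonzero, finite-dimensional and graded for the new grading. Right multiplication by u is a bijection E^m → E^m that raises degrees on the i-th summand by d_i. Comparing Hilbert series gives Σ w^{d_i} = m in ℤ[w^{±1}]. This is a contradiction. ∎

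For nonconstant a ∈ k[H], let B(a) be the algebra generated by H, X, Y with relations

$$XH=(H+1)X,\qquad YH=(H-1)Y,\qquad YX=a(H),\qquad XY=a(H+1).$$

The Weyl algebra is B(H).

**Lemma 3.2.** Let χ be a character of prime order ℓ of a Hopf algebra A. If A/J ≅ B(a) for a τ_χ-stable ideal J, then ℓ divides deg a.

*Proof.* On B = B(a) we obtain an automorphism τ with τ^ℓ = 1, and a matrix u ∈ GL_m(B) with τ(u) = gu. Here g = diag(ζ_1,…,ζ_m) is a matrix of order ℓ with entries in k. Reduce modulo some p > max(ℓ, deg a), preserving deg a and the order of g.

The centre of B is now

$$Z=F[x,y,\eta]/(xy-N(\eta)),\qquad x=X^p,\quad y=Y^p,\quad \eta=H^p-H,$$

where N(H^p−H) = ∏_{j∈𝔽_p} a(H+j). Thus deg N = deg a.

Over each point of Spec Z, the dimensions of the simple B-modules add up to p. If (x,y) ≠ (0,0), the fibre algebra is M_p(F). If x = y = 0, the simple modules correspond to the distinct roots λ of a with λ^p−λ = η. The module attached to λ has basis v, …, Y^{j−1}v, where Xv = 0, Hv = λv, and j ≥ 1 is least with a(λ+j) = 0. These numbers j add up to p.

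We claim that τ fixes no point of Spec Z. Otherwise, let V be the direct sum of the simple modules over a fixed point, one of each isomorphism class. Then τ is implemented on V by some P ∈ GL(V). The equation τ(u) = gu gives

$$u(1\otimes P)u^{-1}=g^{-1}\otimes P\quad\text{on }F^m\otimes V.$$

Let μ(c) be the algebraic multiplicity of c as an eigenvalue of P. Then mμ(c) = Σ_i μ(ζ_ic). Taking c with μ(c) maximal in a coset of the ℓ-th roots of unity shows that μ is constant on that coset. Hence ℓ divides dim V = p, which is false.

Over a large finite field with Q ≡ 1 (mod ℓ) elements, Spec Z has Q(Q−1)+Qr points, where r is the number of distinct roots of N. Since τ acts freely, ℓ divides r.

The roots of N of multiplicity s ≥ 2 correspond to the singular points of Tjurina number s−1, and τ permutes these freely. So their number is divisible by ℓ for each s ≥ 2. Hence deg N ≡ r ≡ 0 (mod ℓ). ∎

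## 4. Rigidity of the coproduct

In this section, A is a Hopf algebra with R as a Hopf subalgebra.

**Lemma 4.1.** Let R = O(G) with G connected. Then (H1) holds, and Δ preserves the grading modulo the order of z (exactly, if that order is infinite). If z ≠ e, then ε(X) = ε(Y) = 0. If z = e, then ξ = 1.

*Proof.* Write σ(f) = f∘s. Suppose ΔX has a nonzero component in A_a⊗A_b. Since A⊗A is a domain, the identity Δ(X)Δ(f) = Δ(σf)Δ(X) gives

$$s^a(x)\,s^b(y)=s(xy)\qquad(x,y\in G).\tag{3}$$

If s(e) ≠ e, the defining relations force ε(X) = ε(Y) = 0. By the counit axiom, the components (1,0) and (0,1) of ΔX are nonzero. Then (3) says that s is translation by the central element z = s(e).

Suppose s(e) = e, and put R⁺ = ker ε|_R. Then R⁺A is a Hopf ideal, with quotient A(k,id,ε(h),ξ). If ξ ≠ 1, Lemma 3.1 gives ε(h) = 0. The character variety of the quotient is then the singular curve XY = 0, which is impossible. So ξ = 1, and applying ε to XY−YX = h gives ε(h) = 0.

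In this case A has a character χ that extends ε|_R and kills X and Y. Since τ_χ(X) ≠ 0, some component of ΔX with a = 0 is nonzero. Putting y = e in (3) gives s = id.

In all cases (3) now reads z^{a+b} = z. The same argument gives z^{a+b} = z⁻¹ for the components of ΔY. ∎

Call ΔX *linear* if ΔX = P(X⊗1)+Q(1⊗X) with P, Q ∈ R⊗R, and similarly for Y. The following normalization is essentially that of [Hu, §2].

**Lemma 4.2.** Let R be a domain. If ε(X) = 0 and ΔX is linear, then a unit multiple of X is skew primitive. If R = O(G), then X itself is skew primitive.

*Proof.* Coassociativity gives

$$(\Delta\otimes\mathrm{id})(Q)=(\mathrm{id}\otimes\Delta)(Q)(1\otimes Q),\qquad (\Delta\otimes\mathrm{id})(P)(Q\otimes1)=(\mathrm{id}\otimes\Delta)(Q)(1\otimes P).$$

Put l = (id⊗ε)Q. The counit axiom gives ε(l) = 1, and the first equation gives Δl = Q(1⊗l). Hence 1 = ΣS(l_1)l_2 ∈ Rl, so l is a unit.

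Replacing X by l⁻¹X makes Q = 1. Applying id⊗ε⊗id to the second equation then gives P = 1⊗g, and coassociativity shows that g is grouplike. If R = O(G), then l is grouplike by Rosenlicht's theorem. ∎

**Proposition 4.3.** Suppose ε(X) = ε(Y) = 0, and that one of the following holds:

- (a) R⊗R⊗R is a domain and Δ preserves the grading;
- (b) R = O(G) with G connected, σ has finite order n ≥ 2, and ξⁿ ≠ 1.

Then ΔX and ΔY are linear.

*Proof.* For m = 2, 3, the algebra A^{⊗m} has a left R^{⊗m}-basis of monomials indexed by ℕ^{2m}. For any monomial order, leading exponents add under multiplication. Leading terms multiply as they would if h were 0.

*Step 1. For any monomial order, the images of X and Y under the iterated coproduct A → A^{⊗m} have linearly independent leading exponents.*

Both exponents are nonzero, by the counit axiom. In case (a) the two leading monomials have degrees 1 and −1, so their exponents cannot be proportional.

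In case (b), suppose they are proportional. The leading terms then have the form cM^i and c′M^j for a single monomial M. This monomial acts on R^{⊗m} by an automorphism θ with θⁿ = 1. The relation XY−ξYX = h gives cθ^i(c′) = ξc′θ^j(c). Multiplying the images of this equation under 1, θ, …, θ^{n−1} gives ξⁿ = 1, a contradiction.

*Step 2. A filtration by subcoalgebras.*

Let A_{≤d} = ⊕_{i+j≤d} RX^iY^j, and set

$$F_d=\{w\in A:(\Delta\otimes\mathrm{id})\Delta w\in A\otimes A_{\le d}\otimes A\}.$$

This is the largest subcoalgebra contained in A_{≤d}. Let a, b ≥ 1 be least with X ∈ F_a and Y ∈ F_b.

Apply Step 1 with m = 3 and an order that first compares the sum of the two exponents in the middle factor. The images of the X^iY^j have distinct leading exponents, so their leading terms cannot cancel. Therefore

$$F_d=\bigoplus_{ia+jb\le d}RX^iY^j,\qquad \Delta X\in F_a\otimes F_a,\qquad \Delta Y\in F_b\otimes F_b .$$

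The hypotheses are symmetric in X and Y, so assume b ≤ a. In a monomial of ΔX, each tensor factor is then X or a power Y^j with j ≥ 0. In a monomial of ΔY, each factor is 1 or Y, or possibly X if a = b. In case (a), comparing degrees finishes the proof.

*Step 3. In case (b), we may assume that ΔY is linear.*

By Lemma 4.1, Δ preserves degrees modulo n. This gives the claim if b < a or n ≥ 4. So let a = b and n ≤ 3.

If n = 2, only X⊗1, Y⊗1, 1⊗X and 1⊗Y can occur in ΔX and ΔY. Both X⊗1 and 1⊗X occur in ΔX. If one of them occurred in ΔY, it would be the leading monomial of both elements for a suitable order. This contradicts Step 1.

If n = 3, the only possible nonlinear terms are c(Y⊗Y) in ΔX and c′(X⊗X) in ΔY. The coefficient of X⊗X⊗Y in the coassociativity equation for X gives (Δ⊗id)(c)(c′⊗1) = 0. So c = 0 or c′ = 0, and we interchange X and Y if necessary.

*Step 4. In case (b), ΔX is linear.*

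By Lemma 4.2, ΔY = Y⊗r + l⊗Y with r and l grouplike. Suppose Y occurs in the first factor of a monomial of ΔX. Use an order that first compares the exponent of Y in the first factor. The leading terms of ΔX and ΔY are then c(Y^j⊗M) and Y⊗r, for some monomial M. The defining relation gives

$$r(z)^{\deg M}\,c=\xi\,(\sigma^{-1}\otimes\mathrm{id})(c).$$

Since σⁿ = 1 and r(z)ⁿ = 1, this forces ξⁿ = 1, a contradiction. The same argument applies to the second factor. So all factors in ΔX are 1 or X, and degrees modulo n show that ΔX is linear. ∎

**Proof of Theorems A and A′.** The counit of a graded coalgebra vanishes in nonzero degrees. So Theorem A′ follows from Proposition 4.3(a) and Lemma 4.2. Theorem A follows from the same results together with Lemma 4.1. ∎

**Corollary 4.4.** If R = O(G) with G connected and σ has finite order n, then ξⁿ = 1.

*Proof.* For n = 1, use Lemma 4.1. If n ≥ 2 and ξⁿ ≠ 1, then Proposition 4.3(b) and Lemma 4.2 give (1). But then (2) gives ξⁿ = 1. ∎

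## 5. Proof of Theorem B

Sufficiency is Hartwig's theorem. Necessity for σ of infinite order follows from Theorem A. So let G be solvable, let σ have finite order n, and suppose the Hopf structure extends. We know (H1) and ξⁿ = 1.

The unipotent radical U of G is torsion-free, so z has order n in the torus G/U. Hence ξ = ψ(z) for a grouplike ψ, which is (H3). If h = 0, then (H2) holds with r = l = ψ. Assume from now on that h ≠ 0.

### The element h is skew primitive

If z ≠ e, the commutator ideal of A is I = (X,Y), and A^{ab} = R/hR. If z = e, then A^{ab} = (R/hR)[X,Y]. In both cases hR is the kernel of the Hopf map R → A^{ab}. So it is the ideal of a subgroup G_0 of codimension one.

The homogeneous curve G/G_0 is rational, and it is not complete by Borel's fixed point theorem. It is therefore the affine line or the affine line minus a point, and G acts by affine maps. In a coordinate w vanishing at the base point, write x·w = l(x)w+f(x). Then l is grouplike and Δf = f⊗1 + l⊗f. Since the orbit map is smooth, f generates the ideal of G_0.

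By Rosenlicht's theorem, h = crf with c ∈ k^× and r grouplike. Replacing X by (cr)⁻¹X replaces (h,ξ) by (f, ξ/r(z)). Such a rescaling does not affect (H1)–(H3). So assume

$$\Delta h=h\otimes1+l\otimes h,\qquad q:=l(z).$$

It remains to prove that **ξ² = q**. Comparing h(xz) with h(zx) gives

$$(q-1)h=h(z)(l-1).\tag{4}$$

### The case h(z) = 0

Here q = 1, σ(h) = h and σ(l) = l. If n ≤ 2, then ξ² = 1 already. So let n ≥ 3.

Since h is central, I^m is the sum of the spaces h^aRX^iY^j with 2a+i+j ≥ m. Hence XY and YX are linearly independent over R/hR in I²/I³.

The antipode preserves I. It also preserves degrees modulo n, because Sσ = σ⁻¹S on R. So S(X) ≡ αX and S(Y) ≡ βY modulo I², for some α, β ∈ R. As S(h) = −l⁻¹h, we obtain

$$\beta\sigma^{-1}(\alpha)\,YX-\xi\alpha\sigma(\beta)\,XY\equiv-l^{-1}(XY-\xi YX)\pmod{I^3}.$$

In R/hR, this gives ξασ(β) = l⁻¹ and βσ⁻¹(α) = ξl⁻¹. Applying σ to the second equation and comparing gives ξ² = 1.

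### The case h(z) ≠ 0

We have 0 = h(zⁿ) = h(z)(1+q+⋯+q^{n−1}), so q ≠ 1. By (4), we may rescale so that h = l−1.

The element ψ⁻¹h = [ψ⁻¹X, Y] has trace zero on every finite-dimensional module. If h_j(x) = 0, the dual of M(x,j) has weights y, yz, …, yz^{j−1}, where y = x⁻¹z^{1−j}. The trace of ψ⁻¹h on this dual is ψ(y)⁻¹ξ^{1−j}h_j(y). Thus

$$h_j(x)=0\ \Longrightarrow\ h_j(x^{-1}z^{1-j})=0.\tag{5}$$

The map l: G → k^× is onto, and h_2 = (q+ξ)l − (1+ξ). If ξ ∉ {−1,−q}, then (5) gives q(1+ξ)² = (q+ξ)². This says (q−1)(ξ²−q) = 0, as required.

Replacing X by −l⁻¹X replaces (l,q,ξ) by (l⁻¹, q⁻¹, ξ/q). So it remains only to exclude ξ = −1, in which case n is even.

If also q = −1, then h_3 = 3l−1, which contradicts (5).

Now let q ≠ ±1. Put Ω = t − l/(1+q) + 1/2, so that σ(Ω) = −Ω. For x ∈ G, let A_x be the quotient of A by the functions vanishing on the coset x⟨z⟩. Let e_x ∈ A_x be the idempotent of the point x. The corner e_xA_xe_x is commutative. It is generated by Xⁿ, Yⁿ and Ω, with the single relation XⁿYⁿ = ∏_{j=1}^n σ^j(t). As a polynomial in 2Ω, the right side has the multiset of roots

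$$Z_\lambda=\{(-1)^j(1-c\lambda q^j):j\in\mathbb Z/n\},\qquad \lambda=l(x),\quad c=2/(1+q).$$

The antipode identifies the corners at x and x⁻¹. By a theorem of Daigle [Da], two surfaces uv = P_1(w) and uv = P_2(w), with P_1 and P_2 nonconstant, are isomorphic only if P_2(w) = aP_1(bw+b′) with ab ≠ 0. So Z_λ and Z_{1/λ} are affinely equivalent for every λ ∈ k^×.

Both multisets have sum 0 and sum of squares n. Hence Z_λ = ±Z_{1/λ}. But 1−cλ lies in ±Z_{1/λ} for only finitely many λ. This contradiction proves Theorem B. ∎

## 6. Proof of Theorem C

**Part 2.** The units of A⊗A are scalar multiples of monomials in R⊗R. By the counit axiom, each K_i/ε(K_i) is therefore grouplike. So R is a Hopf subalgebra and is the coordinate ring of a torus. Its skew primitive elements are the scalar multiples of differences of grouplikes, and Theorem B gives the stated conditions.

Conversely, assume the conditions. Rescale the K_i so that h vanishes at (1,…,1), and declare them grouplike. Then (H1)–(H3) hold.

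**Part 1.** Under the stated conditions, we can translate H so that h ∈ kH. Then A is the enveloping algebra of a three-dimensional Lie algebra.

Conversely, let A be a Hopf algebra with character group Γ. After an affine change of H, either σ(H) = H+1, or σ(H) = qH with q ∈ k^×. Put d = deg h when h ≠ 0. The arguments below using the shape of Γ and associated graded Hopf algebras are standard; compare [KM, GZ].

### Case 1: σ(H) = H+1

Here A^{ab} = k[H]/(h), and every character kills X and Y.

Suppose h = 0. The graded Hopf algebra associated with the powers of the Hopf ideal (X,Y) is isomorphic to A as an algebra. It has k[H] as a Hopf subalgebra, whose only grouplike is 1. Theorem B gives ξ = 1.

Now let h ≠ 0. Then Γ is finite of order d ≥ 1. We use two results on twisted Calabi–Yau algebras.

- [LWW, Theorem 0.2] If B is twisted Calabi–Yau with Nakayama automorphism ν_B, then so is any Ore extension B[x;θ,δ] with θ bijective. It has a Nakayama automorphism restricting to θ⁻¹ν_B on B.
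- [BZ], as stated in [RRZ, Lemma 1.3]. A noetherian twisted Calabi–Yau Hopf algebra with bijective antipode has a character π such that S²τ_π and S⁻²τ′_π are both Nakayama automorphisms. Here τ′_π = (id⊗π)Δ.

Our algebras have only scalar units, so their Nakayama automorphisms are unique. For B = k[H][X;σ] = k[X][H;δ], the first result gives ν_B(H) = H−1 and ν_B(X) = X. Adjoining Y, and using the symmetry between X and Y, gives

$$\nu_A(H)=H,\qquad\nu_A(X)=\xi X,\qquad\nu_A(Y)=\xi^{-1}Y.$$

Hence π = εν_A = ε, and

$$S^2=\nu_A=S^{-2}.\tag{6}$$

So ξ = ±1. Section 7 excludes ξ = −1.

Let ξ = 1. Choose φ ∈ k[H] of degree d+1 with φ(H+1)−φ(H) = h, and put Ω = t−φ(H). The centre of A is k[H,Ω]^σ = k[Ω].

Suppose d > 1, and take χ ∈ Γ of prime order ℓ dividing d. The automorphism τ_χ has finite order, so it fixes a maximal ideal (Ω−c) of the centre. Since A/(Ω−c) = B(φ+c), Lemma 3.2 shows that ℓ divides d+1. This is impossible, so d = 1.

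### Case 2: σ(H) = qH

Here

$$A^{ab}=k[H,X,Y]/\big((q-1)HX,\ (q-1)HY,\ (1-\xi)XY-h\big).$$

We first show:

$$\text{if }h=cH\text{ with }c\ne0,\text{ then }q=\xi=1.\tag{7}$$

In this situation A is connected graded and generated by X and Y in degree one. Transporting the Hopf structure along a winding automorphism, we may assume that ε is the augmentation. The graded Hopf algebra associated with the powers of ker ε is then A itself, with X and Y primitive.

Its relations of lowest degree are therefore primitive in the free algebra, so they are Lie elements. One of them is X²Y − (q+ξ)XYX + qξYX². This must equal [X,[X,Y]], which proves (7).

There are now five subcases.

**(i) q = 1, ξ ≠ 1.** The surface Γ = {(1−ξ)XY = h(H)} is smooth, so h is nonzero with simple roots. By Lemma 3.1, d ≥ 1. The surface is irreducible, with divisor class group ℤ^{d−1}. A connected two-dimensional affine group is solvable, so as a variety it is a product of copies of G_a and G_m. Hence d = 1. After translating H, this contradicts (7).

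**(ii) q = ξ = 1.** We must show that h = 0 or d = 1. If h ≠ 0, then Γ consists of d affine planes, so d ≥ 1, and the centre of A is k[H].

Suppose d > 1. Then Γ is disconnected, hence not unipotent, and so it contains an element χ of prime order. The identity component is unipotent, so it does not contain χ. The automorphism τ_χ fixes a maximal ideal (H−c) of the centre. If h(c) = 0, translation by χ preserves a component of Γ, which is impossible. If h(c) ≠ 0, then A/(H−c) is the Weyl algebra, contradicting Lemma 3.2.

**(iii) q ≠ 1, ξ ≠ 1.** If h(0) = 0, then the X-axis and the Y-axis are intersecting components of Γ, which is impossible. Otherwise Γ consists of a hyperbola and one isolated point for each root of h. Equidimensionality forces h to be constant, contradicting Lemma 3.1.

**(iv) q ≠ 1, ξ = 1, h(0) = 0.** The plane H = 0 is the only two-dimensional component of Γ, so it is all of Γ. Since A^{ab} is reduced, H ∈ (HX,HY,h). Hence h = cH with c ≠ 0, contradicting (7).

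**(v) q ≠ 1, ξ = 1, h(0) ≠ 0.** Here Γ has order d ≥ 1, and A/(H) is the Weyl algebra. Under any surjection from A onto the Weyl algebra, the normal element H maps to a scalar. That scalar is zero, since otherwise X and Y would map to zero. So every automorphism of A preserves (H), and Lemma 3.2 gives d = 1.

Put H′ = XY−qYX. Then

$$k[H,t]=k[H',t],\qquad\sigma(H')=H'+(1-q)h(0),\qquad\sigma(t)=qt+H'.$$

Thus A ≅ A(k[H′],σ,H′,q), where σ is now a nontrivial translation. Since q ≠ 1, this contradicts Case 1.

This proves Theorem C, subject to the next section.

## 7. The anticommutator case

**Proposition 7.1.** If σ(H) = H+1 and d = deg h ≥ 1, then A = A(k[H],σ,h,−1) admits no Hopf structure.

Suppose it does. By (6), S² fixes H and negates X and Y. All modules in this section are finite-dimensional.

Choose φ of degree d with φ(H+1)+φ(H) = h. Then

$$h_j=\varphi(H+j)-(-1)^j\varphi(H),$$

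and we use this formula to define h_j for all j ∈ ℤ.

Every nonzero module has an H-eigenvector killed by X. So the simple modules are the M(λ,n) for which n is the least positive integer with h_n(λ) = 0. On such a module V, the involution P: Y^jv ↦ (−1)^jY^jv implements S² = S⁻². Therefore

$$\operatorname{tr}_P:V\otimes V^*=\operatorname{End}V\to k,\qquad f\mapsto\operatorname{tr}(Pf)$$

is a surjective module map. The invariants of End V are the scalars, and tr P is 1 for odd n and 0 for even n. So **tr_P splits if and only if n is odd**.

### Step 1. All modules are semisimple, and d = 1

We first find an odd n and a simple root λ of h_n such that h_j(λ) ≠ 0 for all integers j ≠ 0, n.

For this purpose we may take φ monic, and embed in ℂ the algebraic closure of the field generated by its coefficients. As n → ∞ through odd integers, the polynomial n^{−d}h_n(nx) tends to (x+1)^d+x^d, which has simple roots. Choose a root x_0, non-real if d ≥ 2. For large odd n, h_n has a simple root λ_n, with λ_n/n → x_0.

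The monic real polynomials

$$f_n(s)=n^{-2d}\,|\varphi(\lambda_n+ns)|^2$$

converge coefficientwise to |x_0+s|^{2d}, whose second derivative is positive on ℝ. So f_n is strictly convex for large n. Since f_n(0) = f_n(1), it takes this value nowhere else. Thus λ = λ_n has the required property.

Next we show that L = M(λ,n) is projective among finite-dimensional modules. Given a module M, let M_j be the generalized eigenspace of (H,t) for the eigenvalues (λ+j, h_j(λ)). Then Y maps M_{j−1} to M_j, and X maps M_j to M_{j−1}. Both composites have h_j(λ) as their only eigenvalue. So M_{j−1} ≅ M_j unless j ∈ {0,n}, and therefore M_j = 0 for j < 0 and for j ≥ n.

Thus X, t and Yⁿ vanish on M_0. So does XⁿYⁿ, which acts there as h_1(H)⋯h_n(H). Since λ is a simple root of this product, H = λ on M_0. Hence Hom_A(L,M) = M_0, which is an exact functor of M.

As n is odd, k is a direct summand of L⊗L*. So every module M is a summand of the projective module L⊗L*⊗M, and all modules are semisimple. In particular tr_P always splits, so every simple module has odd dimension.

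If d ≥ 2, then h_2 has a root λ. The element Y acts nontrivially on M(λ,2), so this module is not a sum of one-dimensional modules. It is therefore simple of dimension 2, a contradiction. Hence d = 1.

### Step 2. Tensor products

Rescaling X and translating H, assume φ = H. There is exactly one simple module V_n = M(−n/2,n) of each odd dimension n, so each V_n is self-dual. Put V = V_3. We claim that

$$V\otimes V_n\cong V_{n-2}\oplus V_n\oplus V_{n+2}\qquad(n\ge3).\tag{8}$$

By self-duality, the multiplicity of V_m in V⊗V_n is symmetric in m and n. By induction, V⊗V_n contains V_{n−2} once and no smaller simple module. The complement has dimension 2n+2. It is a sum of an even number of simple modules of dimension at least n, so it is V_n⊕V_{n+2}.

The modules V_n are jointly faithful. Indeed, their common annihilator is stable under [H,·], so it is graded. If it were nonzero, it would contain a nonzero element of k[H,t]. That polynomial would vanish at (j−n/2, j) for all even j ≥ 0 and odd n > j, and these points are Zariski dense. By (8), the tensor powers of V are also jointly faithful.

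### Step 3. The signed flip on V⊗V is A-linear

The following is a trivalent-vertex calculation in the spirit of [MPS].

Change the sign of P on V, so that its (+1)-eigenspace is a line ke and its (−1)-eigenspace is a plane W. Call e even and the vectors of W odd.

By (8), the spaces of A-invariant m-linear forms on V have dimensions 0, 1, 1, 3 for m = 1, 2, 3, 4. A form Φ on M⊗V is invariant exactly when Φ(aw,v) = Φ(w,S(a)v) for all a ∈ A. It follows that the rotation

$$(\rho\Phi)(w_1,\dots,w_m)=\Phi(w_2,\dots,w_m,Pw_1)$$

preserves invariance. Note that ρ^mΦ = Φ∘P^{⊗m}.

*The bilinear form.* Let B be a nonzero invariant bilinear form. It is nondegenerate, and ρB = cB with c⁴ = 1. If c² = −1, then B(W,W) = 0, which is impossible in dimension 3. So e and W are orthogonal, and we normalize B(e,e) = 1. Then c = 1, and B is alternating on W.

Choose x, y ∈ W with B(x,y) = 1. Put (v_i) = (e,x,y) and (v^i) = (e,−y,x). The inverse tensor of B,

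$$C=\sum v_i\otimes v^i=\sum v^i\otimes Pv_i=e\otimes e+C',\qquad C'=y\otimes x-x\otimes y,$$

is invariant.

*The trilinear form.* Let T be a nonzero invariant trilinear form, and write ρT = ωT. Define nonzero module maps μ: V⊗V → V and ι: V → V⊗V by

$$\mu(v\otimes w)=\sum T(v,w,v_i)v^i,\qquad\iota(v)=\sum T(v,v_j,v_i)\,v^i\otimes v^j .$$

Since V occurs once in the semisimple module V⊗V, we have μι = b·id with b ≠ 0. As ΣB(v_s,v^s) = −1, it follows that

$$\Theta:=\sum T(v_s,v_j,v_i)\,T(v^i,v^j,v^s)=-b\ne0 .$$

Using the second expression for C in all three sums gives Θ = ω³Θ. Hence ω³ = 1, and T vanishes on homogeneous triples with an odd number of odd entries.

Put α = T(e,e,e). For v, w ∈ W, write

$$f(v,w)=T(e,v,w)=\kappa B(v,w)+g(v,w),$$

with g symmetric. Rotation gives

$$\alpha=\omega\alpha,\qquad T(v,w,e)=\omega f(v,w),\qquad T(w,e,v)=-\omega^2f(v,w).$$

The invariant linear form ΣT(·,v_i,v^i) is zero, so α = 2κ. Summing over the odd basis vectors only, put

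$$N=\sum f(v_j,v_i)f(v^i,v^j)=2\det g-2\kappa^2,$$

where the determinant is taken in the basis x, y.

Then b = B(μιe,e) = α²+ωN, while Θ = α²+3ωN. The equation Θ = −b gives α² = −2ωN and b = α²/2. So α ≠ 0, ω = 1 and det g = 0. Rescale T so that κ = 1.

*The four-linear forms.* Consider the invariant forms

$$E=B(w_1,w_2)B(w_3,w_4),\qquad E'=B(w_1,w_4)B(w_2,w_3),$$

$$\Phi=\sum T(w_1,w_2,v_i)\,T(v^i,w_3,w_4).$$

At (e,x,e,y), the forms E and E′ vanish, while Φ and ρΦ both take the value det f = κ²+det g = 1. So E, E′, Φ is a basis of the invariant forms, and ρΦ−Φ lies in the span of E and E′.

At (w,w,w,w) with w ∈ W, the forms E and E′ again vanish, while Φ = g(w,w)² and ρΦ = −g(w,w)². Hence g = 0.

This determines μ and ι. For v, w ∈ W,

$$\mu(e\otimes e)=2e,\qquad\mu(e\otimes v)=\mu(v\otimes e)=v,\qquad\mu(v\otimes w)=B(v,w)e,$$

$$\iota(e)=2e\otimes e+C',\qquad\iota(v)=v\otimes e+e\otimes v.$$

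Evaluating on the basis shows that the module endomorphism ιμ − 2C∘B − id of V⊗V is the signed flip

$$v\otimes w\mapsto(-1)^{|v||w|}\,w\otimes v\qquad(v,w\in V\text{ homogeneous}).$$

### Step 4. The contradiction

Let u_{ij} ∈ A* be the matrix coefficients of V, and let |i| be the parity of v_i. Since the signed flip is A-linear,

$$u_{ij}u_{rs}=(-1)^{|i||r|+|j||s|}\,u_{rs}u_{ij}.$$

Let O ⊂ A* be the algebra generated by the u_{ij}. Those with |i| ≠ |j| are normal in O and have square zero. The others commute with each other. So every simple quotient of O is commutative.

By Step 2, O separates the elements of A. It therefore maps onto D* for every finite-dimensional subcoalgebra D of A. Hence all simple subcoalgebras of A are one-dimensional. Since the units of A are scalars, the coradical of A is k1.

Let A_{(m)} denote the coradical filtration. Since S² ≠ id, there is a least m ≥ 1 such that S² is not the identity on A_{(m)}. Since S⁴ = id, there is a nonzero a ∈ A_{(m)} with S²a = −a. By [Mo, Lemma 5.3.2],

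$$\Delta a-a\otimes1-1\otimes a\in A_{(m-1)}\otimes A_{(m-1)}.$$

This element is both fixed and negated by S²⊗S², so it is zero. Thus a is primitive, and S²a = a. This contradiction proves Proposition 7.1 and completes the proof of Theorem C. ∎

## References

- [BB] A. Białynicki-Birula, *On fixed point schemes of actions of multiplicative and additive groups*, Topology 12 (1973).
- [BG] J. Bichon, A. García Iglesias, *Hopf-Galois structures on ambiskew polynomial rings*, arXiv:1910.14363.
- [BM] K. A. Brown, M. Macauley, *Ambiskew Hopf algebras*, arXiv:1112.3528.
- [BOZZ] K. A. Brown, S. O'Hagan, J. J. Zhang, G. Zhuang, *Connected Hopf algebras and iterated Ore extensions*, arXiv:1308.1998.
- [BZ] K. A. Brown, J. J. Zhang, *Dualising complexes and twisted Hochschild (co)homology for noetherian Hopf algebras*, J. Algebra 320 (2008).
- [CS] T. Cassidy, B. Shelton, *Basic properties of generalized down-up algebras*, J. Algebra 279 (2004).
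- [Da] D. Daigle, *Locally nilpotent derivations and Danielewski surfaces*, Osaka J. Math. 41 (2004).
- [GZ] K. R. Goodearl, J. J. Zhang, *Noetherian Hopf algebra domains of Gelfand-Kirillov dimension two*, arXiv:0905.0621.
- [Ha] J. T. Hartwig, *Hopf structures on ambiskew polynomial rings*, arXiv:math/0510375.
- [Hu] H. Huang, *Hopf Ore extensions*, arXiv:1902.02237.
- [KM] E. Kirkman, I. M. Musson, *Hopf down-up algebras*, J. Algebra 262 (2003).
- [LWW] L.-Y. Liu, S.-Q. Wang, Q.-S. Wu, *Twisted Calabi-Yau property of Ore extensions*, arXiv:1205.0893.
- [Mo] S. Montgomery, *Hopf algebras and their actions on rings*, CBMS 82, AMS, 1993.
- [MPS] S. Morrison, E. Peters, N. Snyder, *Categories generated by a trivalent vertex*, Selecta Math. 23 (2017).
- [RRZ] M. Reyes, D. Rogalski, J. J. Zhang, *Skew Calabi-Yau algebras and homological identities*, arXiv:1302.0437.
- [Sk] S. Skryabin, *New results on the bijectivity of antipode of a Hopf algebra*, J. Algebra 306 (2006).
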